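\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Bounds on lepton flavor violating $Z\to l_1^\pm l_2^\mp$ decays
in the general two Higgs doublet model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We derive one-loop upper bounds on lepton flavor violating $Z$ decays in the
general two Higgs doublet model which allow for cancellations among the
low-energy amplitudes. The photon and $Z$ penguins add constructively in the
same-chirality part of $\tau\to3l$, and the box diagrams drop out of a quadratic
combination of three such amplitudes. This bounds $BR(Z\to l\tau)$ by $\tau$
branching ratios for arbitrary perturbative Yukawa couplings, Higgs mixing and CP
violation. For the wide class of spectra specified in the text, present data give
$BR(Z\to l\tau)\lesssim3\times10^{-7}$, so the direct limits cannot be reached.
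If the second doublet is unmixed and couples only to leptons, and the charged
mass lies between the two neutral ones, we obtain
$BR(Z\to\mu\tau)<7\times10^{-9}$ and $BR(Z\to e\tau)<9\times10^{-9}$. These are
nine times below the single-operator bounds of the effective theory. An explicit
example gives $1.7\times10^{-9}$.
\end{abstract}

\section{Introduction}

The decays $Z\to e\mu$, $Z\to e\tau$ and $Z\to\mu\tau$ have negligible rates in
the Standard Model (SM), even with massive neutrinos, and any signal would point
to new lepton flavor violating (LFV) interactions. Summed over the two charge
assignments, the present limits are \cite{CMS,ATLAS}
\begin{align}
BR(Z\to e\mu)&<1.9\times10^{-7}\,,\nonumber\\
BR(Z\to e\tau)&<5.0\times10^{-6}\,,\label{direct}\\
BR(Z\to \mu\tau)&<6.5\times10^{-6}\,.\nonumber
\end{align}
A Tera-$Z$ run is expected to reach $7\times10^{-10}$ in the $\tau$ modes
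\cite{Allwicher}.

The general two Higgs doublet model (2HDM, model III) generates these decays at
one loop. Iltan and Turan \cite{IT} calculated the neutral Higgs diagrams, left
the $\tau\tau$ coupling free, and concluded that the experimental limits could be
reached. A later numerical study with a Cheng--Sher texture gave
$BR(Z\to\mu\tau)<10^{-6}$ \cite{Benbrik}. The contribution of the 125 GeV boson
was calculated in \cite{Goto}. Two-doublet models with right-handed neutrinos were
treated in \cite{Barroso,JL}, and \cite{Barroso} already relates the $Z$ rate to a
low-energy one.

The idea of bounding an LFV $Z$ coupling through $l\to3l'$ goes back to
\cite{NPZ}. In the SM effective theory, with one operator at a time, low-energy
data give $BR(Z\to\mu\tau)<4.3\times10^{-8}$, $BR(Z\to e\tau)<6.3\times10^{-8}$
and $BR(Z\to e\mu)<3.7\times10^{-13}$ \cite{Calibbi}. Selected pairs of operators
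have also been studied \cite{Allwicher,Calibbi}. These numbers are not bounds on
the 2HDM. Its scalars may be light, and it produces tree, penguin and box
amplitudes together, with enough free parameters to cancel some of them. For
example, the one-loop and two-loop contributions to $\tau\to\mu\gamma$ can cancel
\cite{Omura}.

In this work we show that the cancellations cannot occur in all channels at once.
Up to a small dipole term given below,
\begin{align}
BR(Z\to\mu\tau)&\le K\,S_\mu\,,\label{intro}\\
S_\mu&=BR(\tau^-\to\mu^-e^+e^-)\nonumber\\
&\quad+2\sqrt{BR(\tau^-\to e^-e^+e^-)\,BR(\tau^-\to\mu^-e^+\mu^-)}\,,\nonumber
\end{align}
and likewise with $e\leftrightarrow\mu$. Here $K$ is an explicit function of the
scalar masses and mixing angles, independent of all Yukawa couplings. We prove
$K<5$ for a wide class of spectra, and we find a much stronger bound for the
unmixed leptonic model of \cite{IT}. The individual loop functions are known in
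equivalent forms \cite{IT,Barroso,JL,Chun,Hisano}. To our knowledge the
inequalities are new.

Section 2 contains the form factors and the derivation of eq.~(\ref{intro}). In
Section 3 we bound $K$, apply the experimental limits and give our conclusions.

\section{$Z\to l_1^\pm l_2^\mp$ and $\tau\to3l$ decays in the general two Higgs
doublet model}

We choose the doublets so that only $\phi_1$ has a vacuum expectation value. The
leptonic Yukawa interaction is
\begin{equation}
{\cal L}_Y=\eta_{ij}\,\bar l_{iL}\phi_1E_{jR}
+\xi_{ij}\,\bar l_{iL}\phi_2E_{jR}+h.c.\,,
\end{equation}
where $\eta$ is diagonal and $\xi$ is an arbitrary complex matrix. We work to
one-loop order and neglect $m_\tau^2/m_Z^2$ and $m_\mu^2/m_\tau^2$. The quark
couplings of $\phi_2$ then do not enter the leptonic processes. We define
\begin{equation}
Y^L=\frac{\xi\xi^\dagger}{16\pi^2}\,,\quad
Y^R=\frac{\xi^\dagger\xi}{16\pi^2}\,,\quad
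c_L=\tfrac12-s_W^2\,,\quad c_R=s_W^2\,,\quad g_Z^2=4\sqrt2\,G_Fm_Z^2\,.
\end{equation}

In terms of the three neutral mass eigenstates,
$\phi_2^0=\sum_au_ah_a/\sqrt2$ with $u_a=R_{a2}+iR_{a3}$, where $R$ is orthogonal.
The $Zh_ah_b$ coupling is proportional to $\kappa_{ab}={\rm Im}(u_a^*u_b)$, and
orthogonality gives
\begin{equation}
\sum_{a<b}\kappa_{ab}^2=1\,,\qquad \sum_b\kappa_{ab}^2=|u_a|^2\,.
\end{equation}
A penguin or self-energy diagram with one neutral propagator carries $|u_a|^2/2$.
A diagram with two carries $\kappa_{ab}^2$. Hence \emph{each form factor below is
the average, with the non-negative weights $\kappa_{ab}^2$, of its value in an
unmixed model with neutral masses $m_a$ and $m_b$.} We write the formulas for one
pair, with $m_a\ge m_b$. For a function of one mass we put
$\bar F=(F_a+F_b)/2$. The index $+$ refers to $H^\pm$, and $r=m_Z^2/m^2$.

The effective $Z$ vertex, normalized like the SM coupling $T_3-Qs_W^2$, is
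$Y^\chi_{ij}f_\chi\gamma^\mu P_\chi$ with $\chi=L,R$. Let $g_F$ and $g_S$ be the
$Z$ charges of the internal fermion and scalar. The two vertex diagrams and the
self-energies contribute
\begin{align}
&g_F\int dx\,dy\,\Big[\Delta_{UV}-1-\ln D+\frac{q^2xy}{D}\Big]\,,
\qquad D=(1-x-y)m^2-q^2xy\,,\nonumber\\
&g_S\int dx\,dy\,\big[\Delta_{UV}-\ln(xm_a^2+ym_b^2-q^2xy)\big]\,,\label{graphs}\\
&-\tfrac12(g_F+g_S)\big[\Delta_{UV}-\ln m^2+\tfrac12\big]\,,\nonumber
\end{align}
where $x,y\ge0$ and $x+y\le1$. The first and third lines are averaged over
$m=m_a,m_b$. For $\chi=L$ there is one loop, with $(g_F,g_S)=(c_R,-\frac12)$. For
$\chi=R$ there is a neutral loop with $(-c_L,\frac12)$ and an $H^\pm\nu$ loop with
$(\frac12,-c_L)$. The last one is absent from \cite{IT}. The divergences cancel,
and at $q^2=m_Z^2$
\begin{align}
f_L&=z+c_R\bar A-\tfrac12B_{ab}\,,\nonumber\\
f_R&=-z-c_L\bar A+\tfrac12B_{ab}+\tfrac12A_+-c_LB_{++}\,,\label{fLR}
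\end{align}
where
\begin{align}
z&=\tfrac14\,(t\coth t-1)\ge0\,,\qquad t=\ln(m_a/m_b)\,,\\
B_{ab}&=-\int dx\,dy\,\ln\Big(1-\frac{m_Z^2\,xy}{xm_a^2+ym_b^2}\Big)\,,\label{B}\\
A(r)&=r\int_0^1dw\,w^2\,\frac{i\pi-\ln(rw)}{1+rw}\label{A}\\
&=(i\pi-\ln r)\,\sigma(r)+\frac14-\frac1r-\frac{{\rm Li}_2(-r)}{r^2}\,,\qquad
\sigma=\frac12-\frac1r+\frac{\ln(1+r)}{r^2}\,.\nonumber
\end{align}
Here $A$ is the first integral of eq.~(\ref{graphs}) minus its value at $q^2=0$.
Its imaginary part is $\pi\,d(rV)/dr$, where
$V=\frac12+\frac1r-\frac{(1+r)\ln(1+r)}{r^2}$ is the area of the region $D<0$.
This equals $\pi\sigma=\pi r\int_0^1dw\,w^2/(1+rw)$, and a once-subtracted
dispersion relation gives eq.~(\ref{A}). At $q^2=0$ we have $f_L(0)=z$ and
$f_R(0)=-z$. The branching ratio is
\begin{equation}
BR(Z\to l_il_j)=N_Z\sum_\chi|Y^\chi_{ij}f_\chi|^2\,,\qquad
N_Z=\frac{\sqrt2\,G_Fm_Z^3}{3\pi\Gamma_Z}\,.\label{BRZ}
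\end{equation}
With Higgs mixing there are also terms linear in $\xi_{l\tau}$ or $\xi_{\tau l}$
\cite{Goto}. They are controlled by the LFV couplings of the 125 GeV boson, which
LHC searches limit to about $10^{-3}$. Their amplitude is of order
$10^{-3}g_Z^2/16\pi^2$, or $10^{-11}$ in the branching ratio. We drop them. They
vanish in the unmixed model.

We now turn to $\tau$ decays. We write the coefficient of a current--current
operator as $4\sqrt2\,G_FM$. It gives the branching ratio $4B_0|M|^2$, where
$B_0=BR(\tau\to e\nu\bar\nu)$, and twice this if two final leptons have the same
flavor, charge and helicity. At tree level, neutral exchange gives
\begin{equation}
BR(\tau_R\to l_{iL}\,l_{mR}\,\overline{l_{kL}})
=B_0\,\big|\,\bar r\,\xi_{i\tau}\xi_{km}^*/g_Z^2\,\big|^2\,,
\qquad i,k,m\in\{e,\mu\}\,,\label{tree}
\end{equation}
and the same for $\tau_L$ with $\xi\to\xi^\dagger$. The factor $\bar r$ is a sum
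of positive terms and cannot be tuned away.

Consider the product of an off-diagonal $\tau$ coupling with any entry of the
light $2\times2$ block of $\xi$. By eq.~(\ref{tree}), either it is at most of the
size of the observable $\tau\to3l$ amplitudes, or it cancels against a loop
amplitude and is then itself of one-loop size. Every diagram that changes $\tau$
number contains an off-diagonal $\tau$ coupling. If a one-loop diagram also
contains an entry of the light block, it is therefore a loop factor smaller than
the amplitudes we keep, and we drop it together with the two-loop terms. Thus, for
$i,k\in\{e,\mu\}$, we may use
$16\pi^2Y^L_{i\tau}=\xi_{i\tau}\xi^*_{\tau\tau}$ and
$16\pi^2Y^L_{ik}=\xi_{i\tau}\xi^*_{k\tau}$, and similarly for $Y^R$. For both
chiralities this implies
\begin{equation}
Y_{\mu e}\,Y_{e\tau}=Y_{\mu\tau}\,Y_{ee}\,.\label{rank}
\end{equation}

The photon form factor at small $q^2$ is $Y^\chi_{l\tau}\gamma_\chi q^2/m_Z^2$ in
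units of the lepton charge, with \cite{Hisano}
\begin{equation}
\gamma_L=\bar\gamma\,,\quad \gamma_R=\bar\gamma+\frac{r_+}{18}\,,\quad
\gamma(r)=\frac r3\,\Lambda\,,\quad \Lambda=\ln\frac{m^2}{m_\tau^2}-\frac43\,.
\end{equation}
At finite $q^2$ the vacuum polarization function
$h=-6\int_0^1dx\,x(1-x)\ln[1-x(1-x)q^2/m_\tau^2]$ is added to $\Lambda$. For
$0\le q^2\le m_\tau^2$ it obeys $0\le h<0.23$. Photon and $Z$ exchange with a
fermion of charge $Q_f$ and $Z$ coupling $g_f$ then give
\begin{equation}
M=-Y^\chi_{l\tau}\big[\,\epsilon\,Q_f\gamma_\chi+g_ff_\chi(0)\,\big]\,,\qquad
\epsilon=e^2/g_Z^2\,.\label{peng}
\end{equation}
If $f$ is a charged lepton of the \emph{same} chirality $\chi$, then $g_f=-c_L$
for $L$ and $g_f=c_R$ for $R$. The sign of $f_\chi(0)$ changes together with that
of $g_f$, so that
\begin{equation}
M=Y^\chi_{l\tau}\,p_\chi\,,\qquad p_\chi=\epsilon\,\gamma_\chi+c_\chi z>0\,.
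\label{p}
\end{equation}
The two penguins never cancel here, whatever the masses and mixing angles. Since
scalar exchange flips chirality, these amplitudes also have no tree-level part.

There remain the box diagrams. In a constant background
$J^\mu=16\pi^2Y_{ij}\bar l_i\gamma^\mu P_\chi l_j$, integrating out the internal
fermion shifts the inverse scalar propagator by $-J\cdot k/k^2$. The second-order
term of $i\,{\rm Tr}\ln$ is $-J^2/(128\pi^2m^2)$, in agreement with
\cite{Barroso}. For a split pair, $1/m^2$ becomes $2t/(m_a^2-m_b^2)$. With
\begin{equation}
\beta_L=\frac{4\pi^2}{g_Z^2}\,\frac{2t\,m_Z^2}{m_a^2-m_b^2}\,,\qquad
\beta_R=\beta_L+\frac{4\pi^2}{g_Z^2}\,r_+\,,
\end{equation}
the same-chirality amplitudes are
\begin{align}
M_1=M(\tau^-\to\mu^-e^+e^-)&=Y_{\mu\tau}\,p
-\beta\,(Y_{\mu\tau}Y_{ee}+Y_{\mu e}Y_{e\tau})\,,\nonumber\\
M_2=M(\tau^-\to e^-e^+e^-)&=Y_{e\tau}\,(p-\beta Y_{ee})\,,\label{M123}\\
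M_3=M(\tau^-\to\mu^-e^+\mu^-)&=-\beta\,Y_{\mu\tau}Y_{\mu e}\,.\nonumber
\end{align}
Each of them can be made to vanish. However, eq.~(\ref{rank}) gives
$M_1=Y_{\mu\tau}(p-2\beta Y_{ee})$ and
$M_2M_3=-Y_{\mu\tau}^2\,\beta Y_{ee}\,(p-\beta Y_{ee})$. Therefore
\begin{equation}
M_1^2-4M_2M_3=(Y_{\mu\tau}\,p)^2\,,\label{disc}
\end{equation}
and the boxes have dropped out.

Two contributions are not of contact form, namely $h$ and the photon dipole. We
project the amplitude with three leptons of helicity $\chi$ on the contact
amplitude. By Bessel's inequality the projection gives a lower bound on the rate.
The projection of $h$ increases $p$ by the same amount in $M_1$ and $M_2$, which
only strengthens the result.

The projection of the dipole replaces $Y_{l\tau}p$ by $Y_{l\tau}p+D_l$. In the
notation of \cite{Kuno} the rate depends on it through $|g+4eA|^2$ with $g=2M$,
while $BR(\tau\to l\gamma)=384\pi^2B_0\sum_\chi|A_\chi|^2$. Hence
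\begin{equation}
4B_0\sum_\chi|D_l^\chi|^2=\frac{\alpha}{6\pi}\,BR(\tau\to l\gamma)\,.
\end{equation}
Covariance under rotations of $(e,\mu)$ forces $D^L_l\propto\xi_{l\tau}$ and
$D^R_l\propto\xi^*_{\tau l}$. This is also true of the two-loop Barr--Zee
diagrams, which we can therefore include in $D_l$. The dipole is then a complex
shift of $p$, and eq.~(\ref{disc}) still holds.

Let $b^\chi_n$ be the partial branching ratios of the three modes in
eq.~(\ref{M123}). Then $b_1^\chi\ge4B_0|M_1|^2$ and
$b^\chi_{2,3}\ge8B_0|M_{2,3}|^2$, so that
\begin{equation}
4B_0\,|Y^\chi_{\mu\tau}p_\chi+D^\chi_\mu|^2\le
b_1^\chi+2\sqrt{b_2^\chi b_3^\chi}\,.
\end{equation}
By the Cauchy--Schwarz inequality, the sum of the right side over $\chi$ is at
most $S_\mu$. The triangle inequality and eq.~(\ref{BRZ}) now give our main
result,
\begin{equation}
BR(Z\to l\tau)\le
K\Big[\sqrt{S_l}+\sqrt{\frac{\alpha}{6\pi}BR(\tau\to l\gamma)}\,\Big]^2\,,
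\label{main}
\end{equation}
\begin{equation}
K=\max(K_L,K_R)\,,\qquad K_\chi=\frac{N_Z}{4B_0}\,\frac{|f_\chi|^2}{p_\chi^2}\,,
\label{K}
\end{equation}
where $S_e$ follows from $S_\mu$ by $e\leftrightarrow\mu$. With mixing, $f_\chi$
and $p_\chi$ are averaged separately over the pairs.

The coefficient $K$ is close to optimal for every spectrum. Keep only
$\xi_{\tau\tau}$ and one of $\xi_{\mu\tau}$, $\xi_{\tau\mu}$, and let the dipole
cancel. Then $S_\mu=BR(\tau\to\mu ee)$. By eq.~(\ref{peng}) the
opposite-chirality amplitude is at most $c_L/c_R=1.17$ times the same-chirality
one. Equation (\ref{main}) is then saturated within a factor 2.5.

\section{Discussion}

The bound (\ref{main}) contains no Yukawa coupling, but it still depends on the
scalar spectrum. We use the inputs of Table \ref{input}, for which $c_L=0.269$,
$g_Z^2=0.549$, $\epsilon=0.171$, $N_Z=0.532$, $N_Z/4B_0=0.747$ and
$\Lambda=6.54-\ln r$. The experimental limits are inserted as published, without
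a statistical combination or a correction for the decay distributions.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l||l|l|}
\hline
Parameter & Value & Decay & Limit (90\% CL)\\
\hline\hline
$m_Z$ & 91.19 GeV & $\tau^-\to\mu^-e^+e^-$ & $1.6\times10^{-8}$ \cite{BelleII}\\
$\Gamma_Z$ & 2.495 GeV & $\tau^-\to e^-e^+e^-$ & $2.5\times10^{-8}$ \cite{BelleII}\\
$m_\tau$ & 1.777 GeV & $\tau^-\to\mu^-e^+\mu^-$ & $1.3\times10^{-8}$ \cite{BelleII}\\
$m_\mu$ & 0.1057 GeV & $\tau^-\to e^-\mu^+\mu^-$ & $2.4\times10^{-8}$ \cite{BelleII}\\
$G_F$ & $1.1664\times10^{-5}$ GeV$^{-2}$ & $\tau^-\to\mu^-\mu^+\mu^-$ & $1.9\times10^{-8}$ \cite{BelleII}\\
$s_W^2$ & 0.231 & $\tau^-\to e^-\mu^+e^-$ & $1.5\times10^{-8}$ \cite{Belle}\\
$\alpha(m_\tau)$ & $1/134$ & $\tau\to\mu\rho,\ e\rho$ & $(1.7,\ 2.2)\times10^{-8}$ \cite{Belle}\\
$B_0$ & 0.178 & $\tau\to\mu\gamma,\ e\gamma$ & $(4.2,\ 3.3)\times10^{-8}$ \cite{Belle,BaBar}\\
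$BR(\tau\to\nu\rho)$ & 0.25 & $\mu\to3e$ & $1.0\times10^{-12}$ \cite{SINDRUM}\\
\hline
\end{tabular}
\caption{Input parameters and experimental limits.}\label{input}
\end{table}

To obtain a uniform constant we restrict the spectrum as follows, for every pair
with $\kappa_{ab}\ne0$:
\begin{itemize}
\item[(i)] all masses lie between $m_Z$ and 3 TeV;
\item[(ii)] $m_+\ge m_b$;
\item[(iii)] $m_a^2-m_b^2\le\frac{8\pi}{3}v^2=61.1\,m_Z^2$, or else the pair
consists of the 125 GeV boson and a state lighter than 1.5 TeV.
\end{itemize}
In the unmixed model, (ii) includes both custodial limits $m_+=m_a$ and $m_+=m_b$.
Condition (iii) is there a consequence of tree unitarity,
$|\lambda_3+2\lambda_4\pm3|\lambda_5||\le8\pi$ \cite{Ginzburg}.

We first estimate the loop functions. With $\ell=-\ln r$, condition (i) gives
$0\le\ell\le6.99$, and
\begin{align}
0.072\,r\le{\rm Re}\,A&\le\tfrac r3\big(\ell+\tfrac13\big)
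\le\min(0.55\,\gamma,\ 0.1712)\,,\nonumber\\
0\le{\rm Im}\,A&\le\frac{\pi r}{3+2r}\le0.35\,\gamma\,,\label{est}\\
0\le B_{ab}&\le\tfrac{2}{27}\,\bar r\le0.034\,\bar\gamma\,.\nonumber
\end{align}
In the first line, ${\rm Re}\,A/r$ decreases with $r$ and equals $\pi^2/12-3/4$ at
$r=1$. The upper bound follows by dropping the denominator in eq.~(\ref{A}). The
second line uses Jensen's inequality for the concave function $w/(1+rw)$, and
$(1+\frac23r)\Lambda\ge6.54-\ln r+4.36\,r\ge9.01$. The third uses
$-\ln(1-u)\le\frac43u$ for $u\le\frac14$, together with
$(xm_a^2+ym_b^2)^{-1}\le(x/m_a^2+y/m_b^2)/(x+y)^2$.

Both $\gamma$ and ${\rm Im}\,A$ increase with $r$. With $T=\tanh t$, condition
(ii) gives ${\rm Im}\,A_+\le2\,{\rm Im}\,\bar A$ and
$\gamma_+\le\gamma_b\le(1+T)\bar\gamma$. Also
$z=\frac14\sum_{n\ge1}T^{2n}/(2n+1)\ge T^2/12$. Since
$\frac12{\rm Re}\,A_+\ge c_LB_{++}$, eq.~(\ref{fLR}) yields
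\begin{equation}
|{\rm Im}f_R|\le0.256\,\bar\gamma\,,\qquad
-z-0.148\,\bar\gamma\le{\rm Re}f_R\le
\tfrac12{\rm Re}\,A_++0.017\,\bar\gamma-z\,.
\end{equation}
The last expression is at most $0.36\,\bar\gamma$. For $\bar\gamma\ge\frac14$ this
follows from ${\rm Re}\,A_+\le0.1712$. For $\bar\gamma<\frac14$ it is at most
\[
0.292\,\bar\gamma+0.275\,\bar\gamma\,T-T^2/12
\le0.292\,\bar\gamma+0.227\,\bar\gamma^2<0.36\,\bar\gamma\,.
\]
For the other chirality,
$-0.017\bar\gamma\le{\rm Re}f_L-z\le0.128\bar\gamma$ and
$|{\rm Im}f_L|\le0.081\bar\gamma$. With $\zeta=z/\bar\gamma$, both chiralities
therefore satisfy
\begin{equation}
\frac{|f_\chi|}{p_\chi}\le
\frac{\sqrt{\max(\zeta+0.148,\,0.36)^2+0.256^2}}{0.171+0.231\,\zeta}\,.
\label{ratio}
\end{equation}

The function $(t\coth t-1)/\sinh2t$ has the maximum $0.0872$, at $t\simeq0.9$, and
$\sinh2t=\bar r\,(m_a^2-m_b^2)/m_Z^2$. The first alternative in (iii) thus gives
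$\zeta\le0.62$. In the second, $t\le\ln12$ and $\gamma_b=1.27$, so $\zeta\le0.60$.
The right side of eq.~(\ref{ratio}) is a convex function divided by a linear one,
and is largest at an endpoint. Its values at $\zeta=0$ and $\zeta=0.62$ are both
below $2.585$. The inequality $|f_\chi|\le2.585\,p_\chi$ survives the average over
pairs, because the weights and the $p_\chi$ are non-negative. Hence
\begin{equation}
K<5\,.
\end{equation}
Without (iii), the endpoint $\zeta\to\infty$ gives $K\le14$.

The squared bracket in eq.~(\ref{main}) is $5.4\times10^{-8}$ for $l=\mu$ and
$6.0\times10^{-8}$ for $l=e$. Under (i)--(iii), for arbitrary perturbative Yukawa
couplings,
\begin{equation}
BR(Z\to\mu\tau)<2.7\times10^{-7}\,,\qquad BR(Z\to e\tau)<3.0\times10^{-7}\,.
\label{general}
\end{equation}
These values are 24 and 17 times below the direct limits. If
$\beta Y_{ee}\ll p$, as in a Cheng--Sher texture \cite{Sher}, $M_1$ alone
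suffices and the first number becomes $8.5\times10^{-8}$. For a given spectrum the
bound is usually much lower, as Table \ref{Ktab} shows. Its first row has the
neutral masses used in \cite{IT}. They lie outside (i), but eq.~(\ref{main}) does
not need that condition.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$m_b,\ m_a,\ m_+$ (GeV) & $K_L$ & $K_R$ & Bound on $BR(Z\to\mu\tau)$\\
\hline\hline
70, 80, 80 & 0.09 & 0.06 & $5\times10^{-9}$\\
200, 200, 200 & 0.19 & 0.21 & $1.2\times10^{-8}$\\
1000, 1000, 1000 & 0.34 & 0.39 & $2.1\times10^{-8}$\\
200, 500, 200 & 0.98 & 0.68 & $5.3\times10^{-8}$\\
200, 500, 500 & 0.98 & 0.63 & $5.3\times10^{-8}$\\
300, 750, 750 & 2.2 & 1.9 & $1.2\times10^{-7}$\\
\hline
\end{tabular}
\caption{Equations (\ref{main}) and (\ref{K}) for some unmixed spectra.}
\label{Ktab}
\end{table}

Next we consider the setting of \cite{IT}, in which there is no mixing and only
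the lepton couplings of $\phi_2$ enter. Precisely, we take the potential even under
$\phi_2\to-\phi_2$ and no quark couplings of $\phi_2$. We assume (i), (iii) and
$m_b\le m_+\le m_a$. The decay $\tau\to l\rho$ then has no tree or box
contribution, and there are no Barr--Zee diagrams with quark or boson loops. The
one-loop dipole \cite{Omura,Hisano} gives
\begin{equation}
BR(\tau\to l\gamma)=\frac{48\pi^3\alpha B_0}{G_F^2m_Z^4}
\sum_\chi|Y^\chi_{l\tau}|^2\,\big|\,d\,e^{i\varphi_\chi}+n_\chi\big|^2\,.
\end{equation}
The prefactor is 205 for $\alpha=1/137$, the phases $\varphi_\chi$ depend on
$\arg\xi_{\tau\tau}$, and
\begin{equation}
d=\frac12\int_{r_a}^{r_b}dr\,\Big(\Lambda-\frac76\Big)\,,\qquad
n_L=\frac{\bar r}{6}\,,\qquad n_R=\frac{\bar r}{6}-\frac{r_+}{12}\,.
\end{equation}
Here $|n_\chi|\le\bar r/6\le0.0765\,\bar\gamma$. With
$y^2=\sum_\chi|Y^\chi_{l\tau}|^2$ we obtain, for any phases,
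\begin{equation}
y\,d\le\sqrt{BR(\tau\to l\gamma)/205}+0.0765\,y\bar\gamma\,.\label{one}
\end{equation}
The isovector quark current has $Q_f=1$ and $g_f=c_L$ in eq.~(\ref{peng}). By
isospin it gives the branching ratio
$8|M|^2BR(\tau\to\nu\rho)/|V_{ud}|^2=2.1\,|M|^2$. The dipole alone contributes
less than $0.003\,BR(\tau\to l\gamma)$ \cite{Brignole}. Therefore
\begin{equation}
\sqrt{2.1}\;y\,(\epsilon\bar\gamma-c_Lz)\le
\sqrt{BR(\tau\to l\rho)}+\sqrt{0.003\,BR(\tau\to l\gamma)}\,.\label{two}
\end{equation}

The quantity $d$ controls all effects of the mass splitting. By (iii),
$r_b\ge(e^{2t}-1)/61.1$. Moreover
$d\ge\frac12r_b(1-e^{-2t})(5.376-\ln r_b)$, which increases with $r_b$. It follows
that
\begin{equation}
\frac zd\le\frac{61.1\,(t\coth t-1)}{8\sinh^2t\;[\,9.49-\ln(e^{2t}-1)\,]}<0.26\,.
\label{zd}
\end{equation}
Here $t<2.07$ by (i), and the maximum is $0.258$, near $t=0.47$. Differentiating
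eq.~(\ref{A}) gives
$|dA/dr|\le\frac13(\ell+\frac43+\pi)<\frac13(\Lambda-1)=d\gamma/dr$. Hence
$|A_+-\bar A|\le\frac12(\gamma_b-\gamma_a)\le0.344\,d$.

The Cauchy--Schwarz inequality in eq.~(\ref{A}) gives
$|A|\le\frac r3[(\ell+\frac13)^2+\frac19+\pi^2]^{1/2}$. The $B$ terms in
eq.~(\ref{fLR}) total at most $0.04\,\bar r$. A check at the endpoints
$\ell=0$ and $\ell=6.99$ shows that $c_R|A|+0.04\,r\le0.146\,\gamma$. Writing
$-c_L\bar A+\frac12A_+=c_R\bar A+\frac12(A_+-\bar A)$, we find
\begin{equation}
|f_\chi|\le0.146\,\bar\gamma+0.432\,d\,.\label{three}
\end{equation}
Equations (\ref{one})--(\ref{zd}) bound $y\bar\gamma$ and $y\,d$. Inserting the
result in eqs.~(\ref{three}) and (\ref{BRZ}) gives
\begin{equation}
\sqrt{BR(Z\to l\tau)}\le
0.55\sqrt{BR(\tau\to l\rho)}+0.056\sqrt{BR(\tau\to l\gamma)}\,,\label{second}
\end{equation}
and with Table \ref{input},
\begin{equation}
BR(Z\to\mu\tau)<6.9\times10^{-9}\,,\qquad BR(Z\to e\tau)<8.5\times10^{-9}\,.
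\label{leptonic}
\end{equation}
The single-operator bounds of \cite{Calibbi}, rescaled to the same
$\tau\to l\rho$ limits, are $6.1\times10^{-8}$ and $7.7\times10^{-8}$. Equation
(\ref{leptonic}) is nine times stronger.

There is little room for further improvement from these data. Take all three masses
equal to 1 TeV, with $\xi_{\tau\mu}=1$, $\xi_{\tau\tau}=2.3$ and the other entries
zero. Then $Y^R_{\mu\tau}=0.01457$, $f_R=(3.37+2.00\,i)\times10^{-3}$ and
$p_R=5.45\times10^{-3}$, so that
\begin{equation}
BR(Z\to\mu\tau)=1.7\times10^{-9}\,.
\end{equation}
At this point $BR(\tau\to\mu\gamma)=2.1\times10^{-8}$. The contact terms give
$1.3$, $0.9$ and $0.6$ times $10^{-8}$ for $\tau\to\mu\rho$, $\mu ee$ and $3\mu$.
All remain below their limits for either sign of the dipole interference. The
largest rate allowed by these decays thus lies between $1.7\times10^{-9}$ and
$6.9\times10^{-9}$.

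Finally we treat $Z\to e\mu$, under (i)--(iii). Write
$Y_{e\mu}=y_e+y_\mu+y_\tau$ according to the internal flavor. The product in $y_e$
mediates $\mu\to3e$ at tree level and is dropped as before. The same-chirality
$\mu\to3e$ amplitude is
\begin{equation}
M=Y_{e\mu}(p-\beta Y_{ee})+y_\mu\,\delta p
=Y_{e\mu}(p+\delta p-\beta Y_{ee})-y_\tau\,\delta p\,,
\end{equation}
where $\delta p=\frac13\epsilon\bar r\,[\ln(m_\tau^2/m_\mu^2)+h]\le0.335\,\bar r$,
with $m_\mu$ in place of $m_\tau$ in $h$. Since the two logarithms differ, $y_\mu$
and $y_\tau$ can cancel in $M$ without cancelling in the $Z$ vertex.

This direction is closed by $\tau$ decays. The two forms of $M$ give
\[
|Y_{e\mu}|\,(p-\beta Y_{ee})\le|M|+\delta p\,\sqrt{|y_\mu y_\tau|}\,.
\]
For $\chi=L$ we have
$(16\pi^2)^2|y_\mu y_\tau|=|\xi_{\mu\tau}\xi_{e\mu}|\,|\xi_{e\tau}\xi_{\mu\mu}|$,
and similarly for $R$. By eq.~(\ref{tree}) the two factors give
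$\tau^-\to\mu^-e^+\mu^-$ and $\tau^-\to e^-\mu^+\mu^-$, in helicity states which no
penguin reaches. Summed in quadrature over $\chi$, the last term is then at most
$3.7\times10^{-7}$. In the same sense
$|M|\le\sqrt{BR(\mu\to3e)/8}=3.54\times10^{-7}$, up to a one percent dipole shift.

Here we need one condition on the couplings,
$(\xi\xi^\dagger)_{ee},\,(\xi^\dagger\xi)_{ee}\le0.025$. Together with
$\beta\le12\pi^2\bar r/g_Z^2$ and $p\ge0.373\,\bar r$, it ensures
$\beta Y_{ee}\le p/10$. The vector form factors then contribute
\begin{equation}
BR(Z\to e\mu)\le4B_0K\,\Big(\frac{7.3\times10^{-7}}{0.9}\Big)^2
<2.5\times10^{-12}\,.
\end{equation}
This is about thirty times below the maximum found in \cite{IT}. It does not cover
the $Z$ dipole, which in this mode involves other products of couplings.

In summary, the LFV $Z$ rates of the general 2HDM are bounded by $\tau$ decays even
when cancellations are allowed. The reasons are the common sign of the penguins in
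eq.~(\ref{p}) and the identity (\ref{disc}). For the spectra considered, and with
present $\tau$ data, the direct limits on $Z\to l\tau$ cannot be reached in
perturbation theory. In the unmixed leptonic model the gap is almost three orders
of magnitude. The bounds (\ref{general}) and the $e\mu$ bound are numerically weaker
than the single-operator figures, but they do not assume a single operator, and we
do not claim that they are saturated. Two-loop corrections have not been calculated.
For spectra outside (i)--(iii), eq.~(\ref{main}) still applies but $K$ must be
evaluated anew.

A Tera-$Z$ signal $BR(Z\to\mu\tau)\ge7\times10^{-10}$ remains possible. In the
general model it would require $S_\mu$ to be at least of order $10^{-10}$. In the
unmixed leptonic model, eq.~(\ref{second}) would require
$BR(\tau\to\mu\rho)\gtrsim2\times10^{-9}$ if $\tau\to\mu\gamma$ is not seen at the
projected level of $1.2\times10^{-9}$ \cite{Allwicher}. Future $\tau$ searches can
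therefore test a 2HDM origin of such a signal without any knowledge of the Yukawa
couplings.

\end{document}
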